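\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\title[A heat flow proof of an almost rigidity theorem]{A heat flow proof of an almost rigidity theorem on RCD(0,N) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We give a short proof of X.-T. Huang's theorem that an almost volume cylinder in an $\RCD(0,N)$ space is an almost metric cylinder. The main step is an almost Pythagorean inequality, obtained by inserting one explicit function into the log-Harnack inequality. The argument uses no limit space, no Hessian and no earlier rigidity theorem, and it gives an explicit bound on the Gromov-Hausdorff distance.
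\end{abstract}

\maketitle

\section{Introduction}

The $\RCD(0,N)$ spaces are the metric measure spaces which satisfy the condition $\mathrm{CD}(0,N)$ of Lott, Villani (\cite{LV09}) and Sturm (\cite{St06}) and whose Sobolev space $W^{1,2}$ is Hilbert (\cite{AGS14}, \cite{Gig15}). Much of the rigidity theory of manifolds with nonnegative Ricci curvature extends to them. The basic examples are Gigli's splitting theorem (\cite{Gig13}) and the `volume cone implies metric cone' theorem of De Philippis and Gigli (\cite{DG16}).

On manifolds, Cheeger and Colding (\cite{CC96}) proved that a region between two level sets of a distance function is close to a warped product when its volume is almost maximal. Huang extended the cylindrical case to $\RCD(0,N)$ spaces in Theorem 1.1 of \cite{H17}. There the mean curvature hypothesis is replaced by the $\mathrm{MDADF}$ property (`measure decreasing along distance function'), which we recall in Definition \ref{def-MDADF}. The purpose of this paper is to give a simpler proof of Huang's theorem, in the following form.

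\begin{thm}\label{main}
Given $N\geq1$, $\bar c>0$, $0<a<c<b$ and $0<\alpha'<\alpha<\frac{b-a}{2}$, there are $\delta_0\in(0,1)$ and $C>0$ with the following property. Let $(X,d,m)$ be an $\RCD(0,N)$ space, let $E\subset X$ be closed with $\mathrm{diam}(\partial E)<\bar c$, and put $\varphi=d(\cdot,E)$. Assume that
\begin{enumerate}
\item the $\mathrm{MDADF}$ property holds on $\varphi^{-1}((a,b))$;
\item for some $\delta\in(0,\delta_0)$,
\begin{align}\label{vol}
\frac{m(\varphi^{-1}([a,c]))}{m(\varphi^{-1}([a,b]))}\leq(1+\delta)\frac{c-a}{b-a}.
\end{align}
\end{enumerate}
Put $\Psi=C|\log\delta|^{-1/12}$. Then there are a length extended metric space $(Z,d_Z)$ and a $\Psi$-Gromov-Hausdorff approximation
$$\Phi:\bigl(\varphi^{-1}((a+\alpha,b-\alpha)),d^{\alpha,\alpha'}\bigr)\rightarrow Z\times(a+\alpha,b-\alpha)$$
into the metric product, such that the second coordinate of $\Phi(x)$ is $\varphi(x)$. Moreover, $Z$ has at most $C_0$ path-connected components, each of diameter at most $C_1$, where $C_0$ and $C_1$ depend only on $N,\bar c,a,b$.
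\end{thm}

Here $d^{\alpha,\alpha'}(x,y)$ is the infimum of the lengths of curves from $x$ to $y$ in $\varphi^{-1}((a+\alpha',b-\alpha'))$. A length extended metric space is a disjoint union of length spaces at infinite distance from each other. A $\Psi$-Gromov-Hausdorff approximation is a map which has $\Psi$-dense image, changes finite distances by less than $\Psi$, and keeps infinite distances infinite. Its existence implies $d_{GH}\leq2\Psi$.

The statement in \cite{H17} has an unspecified function $\Psi$ which tends to $0$ with $\delta$, so it is contained in Theorem \ref{main}. The applications in \cite{H17} to spaces with linear volume growth use the theorem only through its statement, and we do not repeat them.

The proof in \cite{H17} is by contradiction. It shows that the $\mathrm{MDADF}$ property passes to measured Gromov-Hausdorff limits, and then runs the whole scheme of \cite{DG16} on the limit: the Hessian of $\varphi$ vanishes, its flow preserves the Cheeger energy, and the Sobolev space of the region is identified with that of a product. Later splitting theorems along these lines are due to Ketterer (\cite{Ket21}) and to Gigli and Marconi (\cite{GM23}). Chen (\cite{Chen21}) treats more general warped products under a mean curvature bound, and also obtains curvature bounds for the cross-section. That proof passes to a limit as well. It then follows \cite{CC96}, using Hessian estimates and the second order differentiation formula of Gigli and Tamanini (\cite{GT21}).

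As in \cite{CC96} and \cite{Chen21}, we aim at a Pythagorean theorem, but we read it off from the heat kernel $p_t$. To see the idea, let $\varphi$ be a coordinate function on $\mathbb{R}^n$ and let $x=x'+L\nabla\varphi$. Then
$$p_t(x,y)=p_t(x',y)\exp\Bigl(\frac{2L(\varphi(y)-\varphi(x'))-L^2}{4t}\Bigr),$$
and taking $4t\log$ of this identity gives the Pythagorean theorem. On an $\RCD(0,N)$ space, the log-Harnack inequality yields an approximate, one-sided version of the identity. One only needs that $x,x'$ lie on a ray of $\varphi$ and that the heat flow hardly changes $\varphi$ at these two points. This is the content of Section \ref{sec-pyth}. In Section \ref{sec-MDADF} we verify these conditions by integrating along rays. In Section \ref{sec-proof} we take for $Z$ a finite graph whose vertices are rays. The results we quote, all listed in Section \ref{sec-pre}, hold on every $\RCD(0,N)$ space, and none of them concerns a case of equality.

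It is known that equality, or near equality, in heat flow inequalities is related to splitting. See \cite{ABS19} for the gradient estimate, \cite{LiZ25} for the Wasserstein contraction, and \cite{CK26}, \cite{KZ26} for the Fisher information of the heat kernel in the smooth setting. As far as we know, these works reach the product structure through a Hessian computation or an existing splitting theorem. Proposition \ref{pyth} below replaces that step. The chaining and packing arguments in Section \ref{sec-proof} are adapted from \cite{CC96} and \cite{H17}.

\section{Preliminaries}\label{sec-pre}

Throughout, $(X,d,m)$ is an $\RCD(0,N)$ space with $\mathrm{supp}(m)=X$. Increasing $N$, we may assume $N>1$. The space is proper and geodesic, and its open balls satisfy the Bishop-Gromov inequality $m(B_x(\rho))\geq(\rho/R)^Nm(B_x(R))$ for $\rho\leq R$ (\cite{St06}).

We write $\Lip(f)$ for the Lipschitz constant of a function $f$, $|Df|$ for its minimal weak upper gradient, and $\langle Df,Dg\rangle$ for the associated bilinear form. If $f$ is Lipschitz, then $|Df|$ equals the pointwise Lipschitz constant $\mathrm{lip}(f)$ almost everywhere (\cite{Ch99}, with the Poincar\'e inequality of \cite{Raj12}).

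\subsection{The heat flow}

The heat flow is given by a symmetric probability kernel, $P_tf(x)=\int f(y)p_t(x,y)\,dm(y)$, and maps bounded Borel functions to continuous ones (\cite{AGS14}, \cite{AGMR15}). We use three inequalities.

The first is the gradient estimate (\cite{AGS14}, \cite{Sav14}): for $f\in W^{1,2}(X)$, respectively for $f$ bounded and Lipschitz,
\begin{align}\label{BE}
|DP_tf|\leq P_t|Df|\quad m\text{-a.e.},\qquad \Lip(P_tf)\leq\Lip(f).
\end{align}
The second is the moment bound
\begin{align}\label{moment}
\int d(x,y)^2p_t(x,y)\,dm(y)\leq2Nt,
\end{align}
which is the space-time Wasserstein estimate of \cite{EKS15} for two equal Dirac masses, with one of the times tending to $0$. The third is Wang's log-Harnack inequality (\cite{W10}; for $\RCD$ spaces see \cite{AGS15} and Proposition 4.1 of \cite{LiH16}): for bounded Borel $f$ and all $x,x'\in X$,
\begin{align}\label{LH}
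P_tf(x)\leq\log P_t(e^f)(x')+\frac{d(x,x')^2}{4t}.
\end{align}

The following consequences are standard, cf. \cite{BGL14}.

\begin{lem}
Let $\psi$ be bounded and Lipschitz, $f$ Lipschitz with compact support, and $\rho\geq0$. Then
\begin{gather}
\log P_t(e^\psi)\leq P_t\psi+t\,\Lip(\psi)^2,\label{herbst}\\
P_t\one_{X\setminus B_x(\rho)}(x)\leq\exp\Bigl(-\frac{(\rho-\sqrt{2Nt})_+^2}{4t}\Bigr),\label{tail}\\
\int f\,(P_t\psi-\psi)\,dm=-\int_0^t\!\!\int\langle D\psi,DP_sf\rangle\,dm\,ds.\label{duhamel}
\end{gather}
\end{lem}

\begin{proof}
We may assume $L:=\Lip(\psi)>0$. Suppose first that $\psi$ has compact support. Then (\ref{duhamel}) is the weak form of the heat equation for $P_sf$. By the chain rule and (\ref{BE}), the function $v_s=e^{P_s\psi}$ satisfies $(\partial_s-\Delta)v_s=-|DP_s\psi|^2v_s\geq-L^2v_s$. So $e^{L^2s}P_{t-s}v_s$ is non-decreasing in $s\in[0,t]$, which gives (\ref{herbst}).

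For general $\psi$, fix $o\in X$, truncate $\psi$ between $\pm L(k-d(o,\cdot))_+$ and let $k\rightarrow\infty$. Dominated convergence applies, since $|DP_sf|\leq P_s|Df|$ is integrable on $(0,t)\times X$.

Finally, let $\lambda\geq0$ and apply (\ref{herbst}) to $\lambda\min\{d(x,\cdot),\rho\}$. By (\ref{moment}) and Markov's inequality, the left side of (\ref{tail}) is at most $\exp(-\lambda\rho+\lambda\sqrt{2Nt}+\lambda^2t)$. Now minimize over $\lambda$.
\end{proof}

\subsection{Distance functions}

Let $E\subset X$ be closed and $\varphi=d(\cdot,E)$. By a \emph{ray} we mean a unit speed minimizing geodesic $\gamma$, of finite or infinite length, which starts on $E$ and satisfies $\varphi(\gamma_s)=s$. Write $x\sim y$ if $|\varphi(x)-\varphi(y)|=d(x,y)$. For a compact set $K$, put
$$\Xi_{[s,s']}(K)=\{x\in\varphi^{-1}([s,s'])\mid x\sim y\text{ for some }y\in K\}.$$

\begin{defn}[\cite{H17}]\label{def-MDADF}
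The $\mathrm{MDADF}$ property holds on $\varphi^{-1}((a,b))$ if
\begin{align}\label{MDADF}
\frac{m(\Xi_{[r_1,r_2]}(K))}{r_2-r_1}\geq\frac{m(\Xi_{[r_2,r_3]}(K))}{r_3-r_2}
\end{align}
whenever $K\subset\varphi^{-1}((a,b))$ is compact and $a<r_1<r_2<r_3<\min_K\varphi$.
\end{defn}

We need the disintegration of $m$ along rays, see \cite{Ca14} and Section 3 of \cite{CM20}. It applies because $\RCD$ spaces are essentially non-branching (\cite{RS14}).

\begin{thm}[\cite{Ca14}, \cite{CM20}]
There is a set $\mathcal{T}$ of full measure in $X\setminus E$ on which $\sim$ is an equivalence relation, with classes $\{X_q\}_{q\in Q}$, and there is a probability measure $\qq$ on $Q$, such that the quotient map is measurable and the following holds. For $\qq$-a.e. $q$, the class $X_q$ lies on a ray $\gamma^q$, there is a function $h_q\geq0$ vanishing outside $\{s\mid\gamma^q_s\in X_q\}$, and for every Borel function $f\geq0$,
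\begin{align}\label{disint}
\int_{X\setminus E}f\,dm=\int_Q\int f(\gamma^q_s)h_q(s)\,ds\,d\qq(q).
\end{align}
\end{thm}

\section{An almost Pythagorean inequality}\label{sec-pyth}

In this section we fix $0<r\leq R$. The constants $C$ depend only on $N,r,R$, and $t>0$ is small in terms of $N,r,R$.

We begin with a version of Varadhan's formula (\cite{Var67}). The use of Harnack inequalities for such lower bounds is well known, cf. \cite{W10}.

\begin{lem}\label{varadhan}
If $d(x,y)\leq2R$ and $B=B_y(t^{1/3})$, then
$$\bigl|4t\log P_t\one_B(x)+d(x,y)^2\bigr|\leq Ct^{1/3}.$$
\end{lem}

\begin{proof}
Put $p=P_t\one_B(x)$. Taking $\rho=(d(x,y)-t^{1/3})_+$ in (\ref{tail}), we get $4t\log p\leq-d(x,y)^2+Ct^{1/3}$.

By (\ref{moment}), $P_t\one_B(y)\geq1-2Nt^{1/3}$. So (\ref{LH}), applied to $k\one_B$ with $k\geq0$, gives
$$k(1-2Nt^{1/3})\leq\log(1+e^kp)+\frac{d(x,y)^2}{4t}.$$
As $k$ is arbitrary, $p>0$. The choice $k=-\log p$ gives $-4t\log p\leq d(x,y)^2+Ct^{1/3}$.
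\end{proof}

\begin{prop}\label{pyth}
Let $\psi$ be a bounded $1$-Lipschitz function, and put
$$H(x,y)=d(x,y)^2-(\psi(x)-\psi(y))^2.$$
Suppose that $|\psi(x)-\psi(x')|=d(x,x')\leq R$, and that $|P_t\psi-\psi|\leq e^{-r^2/(2t)}$ at both $x$ and $x'$. Then for every $y$ with $d(x,y)\leq r$,
$$H(x',y)\leq H(x,y)+Ct^{1/3}.$$
\end{prop}

\begin{proof}
Put $\theta=e^{-r^2/(2t)}$, $L=\psi(x)-\psi(x')$, $B=B_y(t^{1/3})$ and
$$u=\frac{2L(\psi-P_t\psi(x'))-L^2}{4t}.$$
Since $\Lip(u)\leq\frac{|L|}{2t}$ and $P_tu(x')=-\frac{L^2}{4t}$, (\ref{herbst}) gives $P_t(e^u)(x')\leq1$. The hypothesis on $P_t\psi$ gives $P_tu(x)\geq\frac{L^2}{4t}-\frac{R\theta}{t}$.

Apply (\ref{LH}) to $f=u+\one_B$. As $e^f\leq e^u+2e^u\one_B$ and $d(x,x')=|L|$, we obtain
$$\frac{L^2}{4t}-\frac{R\theta}{t}+P_t\one_B(x)\leq\log\bigl(1+2P_t(e^u\one_B)(x')\bigr)+\frac{L^2}{4t}.$$
The terms $\frac{L^2}{4t}$ cancel. By Lemma \ref{varadhan}, for small $t$,
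$$P_t\one_B(x)\geq\exp\Bigl(-\frac{r^2+Ct^{1/3}}{4t}\Bigr)\geq\frac{2R\theta}{t}.$$
Using $\log(1+z)\leq z$, we conclude that
\begin{align}\label{tilt}
P_t\one_B(x)\leq4\,P_t\one_B(x')\,\sup_Be^u.
\end{align}
On $B$ we have
\begin{align*}
4tu&\leq2L(\psi(y)-\psi(x'))-L^2+2R(t^{1/3}+\theta)\\
&\leq(\psi(y)-\psi(x'))^2-(\psi(y)-\psi(x))^2+Ct^{1/3}.
\end{align*}
Take $4t\log$ of (\ref{tilt}) and apply Lemma \ref{varadhan} on both sides. This gives
$$-d(x,y)^2\leq-d(x',y)^2+(\psi(y)-\psi(x'))^2-(\psi(y)-\psi(x))^2+Ct^{1/3},$$
which is the assertion.
\end{proof}

\section{Consequences of the MDADF property}\label{sec-MDADF}

From now on the hypotheses of Theorem \ref{main} are in force. The constants $C$ depend only on $N,\bar c,a,b,c,\alpha,\alpha'$, and $\delta$ is small in terms of these numbers. Put
$$\ell=b-a,\quad R=2b+\bar c,\quad r=\frac{\alpha'}{10},\quad I_k=[a+kr,b-kr],\quad U_k=\varphi^{-1}(I_k).$$
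Every point of $U_0$ is within distance $b$ of $\partial E$, so $U_0$ is compact and has diameter less than $R$. We normalize $m(U_0)=1$. Then the Bishop-Gromov inequality gives
\begin{align}\label{BG}
m(B_x(\rho))\geq(\rho/R)^N\qquad\text{for }x\in U_0,\ \rho\leq R.
\end{align}
Define $\kappa$ and $t$, both of which tend to $0$ with $\delta$, by
\begin{align}\label{param}
\kappa=\delta^{1/(N+1)}=e^{-r^2/t}.
\end{align}

\subsection{The densities along rays}

\begin{lem}
For $\qq$-a.e. $q$, the density $h_q$ has a representative which is non-increasing and right continuous on $(a,b)$. With this choice,
\begin{align}\label{drop}
\int_Q\bigl(h_q(a+r)-h_q(b-r)\bigr)\,d\qq(q)\leq C\delta.
\end{align}
\end{lem}

\begin{proof}
Put $V_q(s)=\int_a^sh_q$, which is finite on $[a,b]$ for a.e. $q$. Fix rational numbers $r_1<r_2<r_3$ in $(a,b)$, and let $Q'$ be the set of $q$ such that
$$V_q(r_3)<V_q(b)\quad\text{and}\quad\frac{V_q(r_2)-V_q(r_1)}{r_2-r_1}<\frac{V_q(r_3)-V_q(r_2)}{r_3-r_2}.$$
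Suppose $\qq(Q')>0$. Then $\bigcup_{q\in Q'}X_q\cap\varphi^{-1}((r_3,b))$ has positive measure, so it contains a compact set $K$ with $m(K)>0$. The classes which meet $K$ form a set $Q''\subset Q'$ of positive measure. Since $\sim$ is an equivalence relation on $\mathcal{T}$, (\ref{disint}) gives
$$m(\Xi_{[s,s']}(K))=\int_{Q''}(V_q(s')-V_q(s))\,d\qq(q)\qquad\text{for }a\leq s<s'\leq b.$$
This contradicts (\ref{MDADF}), so $\qq(Q')=0$.

Hence, for a.e. $q$, the continuous non-decreasing function $V_q$ is concave until it reaches the value $V_q(b)$, and it is constant afterwards. So it is concave on $[a,b]$, and we take its right derivative as $h_q$.

The function
$$M(s)=m(\varphi^{-1}([a,s]))-\frac{s-a}{\ell}=\int_QV_q(s)\,d\qq(q)-\frac{s-a}{\ell}$$
is concave and vanishes at $a$ and $b$, and $M(c)\leq\delta$ by (\ref{vol}). Thus $M\leq C\delta$ on $[a,b]$. We have $rh_q(a+r)\leq V_q(a+r)$ and $rh_q(b-r)\geq V_q(b)-V_q(b-r)$. So the left side of (\ref{drop}) is at most $(M(a+r)+M(b-r))/r\leq C\delta$.
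\end{proof}

We call a ray \emph{long} if its length is at least $b-r$.

\begin{lem}\label{dense}
For every $x\in U_2$ there is a long ray $\gamma$ with $d(x,\gamma_{\varphi(x)})<2\kappa$.
\end{lem}

\begin{proof}
Note that $B_x(\kappa)\subset U_1$, and that $\gamma^q$ is long if $h_q(b-r)>0$. If no long ray met $B_x(\kappa)$, then (\ref{disint}) and (\ref{drop}) would give
$$m(B_x(\kappa))\leq\ell\int_{\{q\,\mid\,h_q(b-r)=0\}}h_q(a+r)\,d\qq(q)\leq C\kappa^{N+1},$$
contradicting (\ref{BG}). So $d(x,\gamma_s)<\kappa$ for some long ray $\gamma$ and some $s$, and then $|s-\varphi(x)|<\kappa$.
\end{proof}

\subsection{The heat flow of the distance function}

Fix a smooth function $g:\mathbb{R}\rightarrow\mathbb{R}$ such that $0\leq g'\leq1$, $|g''|\leq C$, $g(s)=s$ on $I_2$, and $g'=0$ outside $I_1$. Then $\psi=g\circ\varphi$ is bounded and $1$-Lipschitz, and $\psi=\varphi$ on $U_2$.

\begin{lem}\label{fixed}
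$|P_t\psi-\psi|\leq C\kappa$ on $U_5$.
\end{lem}

\begin{proof}
We first show that for every bounded Lipschitz function $f$,
\begin{align}\label{laplace}
\Bigl|\int\bigl(\langle D\psi,Df\rangle+g''(\varphi)f\bigr)\,dm\Bigr|\leq C\delta\sup|f|.
\end{align}
This is an integration by parts along rays, as in \cite{CM20}. Put $f_q(s)=f(\gamma^q_s)$, extended as a constant beyond the end of the ray. Since $\mathrm{lip}(\varphi+\epsilon f)=|D(\varphi+\epsilon f)|$ $m$-a.e., we have for all rational $\epsilon$, a.e. $q$ and $h_q\,ds$-a.e. $s$,
$$(1+\epsilon f_q'(s))^2\leq\bigl(1+2\epsilon\langle D\varphi,Df\rangle+\epsilon^2|Df|^2\bigr)(\gamma^q_s).$$
Letting $\epsilon\rightarrow0$ from both sides (cf. \cite{Gig15}), we get $f_q'(s)=\langle D\varphi,Df\rangle(\gamma^q_s)$. So the integral in (\ref{laplace}) equals $\int_Q\int_{I_1}(g'f_q)'h_q\,ds\,d\qq$. The function $g'f_q$ vanishes at the ends of $I_1$, and $h_q$ is non-increasing. Hence
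$$\Bigl|\int_{I_1}(g'f_q)'h_q\,ds\Bigr|\leq\bigl(h_q(a+r)-h_q(b-r)\bigr)\sup|f|,$$
and (\ref{laplace}) follows from (\ref{drop}).

Now fix $x\in U_5$, and let $f$ be the multiple of $(\kappa-d(x,\cdot))_+$ with $\int f\,dm=1$. By (\ref{BG}), $0\leq P_sf\leq\sup f\leq C\kappa^{-N}$. Combining (\ref{duhamel}) with (\ref{laplace}) for $P_sf$, we get
$$\Bigl|\int f\,(P_t\psi-\psi)\,dm\Bigr|\leq\int_0^t\!\!\int f\,|P_s(g''(\varphi))|\,dm\,ds+Ct\delta\kappa^{-N}.$$
For $z\in\mathrm{supp}(f)$, the function $g''(\varphi)$ vanishes on $B_z(3r-\kappa)$. We may assume $\kappa+\sqrt{2Nt}\leq r$. Then (\ref{tail}) gives $|P_s(g''(\varphi))(z)|\leq Ce^{-r^2/t}$ for $s\leq t$. By (\ref{param}), the right side above is therefore at most $C\kappa$. Since $P_t\psi-\psi$ is $2$-Lipschitz, its value at $x$ differs from $\int f\,(P_t\psi-\psi)\,dm$ by at most $2\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

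We keep the notation of Section \ref{sec-MDADF}. On $U_5$ we have $\psi=\varphi$, so for long rays $\gamma,\sigma$ and $s,s'\in I_5$,
$$H(\gamma_s,\sigma_{s'})=d(\gamma_s,\sigma_{s'})^2-(s-s')^2.$$
We first show that nearby long rays are almost parallel.

\begin{claim}\label{parallel}
There is a constant $C$ such that the following holds with $\eta=Ct^{1/6}$. If $\gamma,\sigma$ are long rays and $d(\gamma_s,\sigma_{s'})\leq r/2$ for some $s,s'\in I_5$, then
$$H(\gamma_v,\sigma_{v'})\leq H(\gamma_s,\sigma_{s'})+\eta^2\qquad\text{for all }v,v'\in I_5.$$
\end{claim}

\begin{proof}
By Lemma \ref{fixed}, $|P_t\psi-\psi|\leq\sqrt\kappa=e^{-r^2/(2t)}$ on $U_5$. So Proposition \ref{pyth} applies: if a point of $\gamma$ and a point of $\sigma$ in $U_5$ are at distance at most $r$, then moving either of them along its ray within $U_5$ increases $H$ by at most $Ct^{1/3}$.

We move the parameters from $(s,s')$ to $(s,s)$, then to $(v,v)$ by changing the two alternately in steps of at most $r/2$, and finally to $(v,v')$. This takes $n\leq4\ell/r+4$ moves. Before each move the parameters differ by at most $r/2$. By induction, the squared distance of the two points is then at most $r^2/4+nCt^{1/3}+r^2/4\leq r^2$. So every move is allowed, and $H$ increases by at most $nCt^{1/3}$ in total.
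\end{proof}

Put $\tau=\sqrt\eta$ and $s_0=\frac{a+b}{2}$. For small $\delta$ we have
$$2\kappa\leq\eta\leq\tau/8,\qquad\tau<\min\{r/2,\alpha-\alpha'\}.$$
By Lemma \ref{dense} and the compactness of $U_5$, there is a finite set $\Gamma$ of long rays such that for each $x\in U_5$ we can choose $\gamma^x\in\Gamma$ with $d(x,\gamma^x_{\varphi(x)})<\eta$. For $\gamma,\sigma\in\Gamma$, put
$$w(\gamma,\sigma)=\sqrt{d(\gamma_{s_0},\sigma_{s_0})^2+\eta^2}.$$

Let $Z$ be the metric graph with vertex set $\Gamma$ in which distinct $\gamma,\sigma$ are joined by an edge of length $w(\gamma,\sigma)$ whenever $w(\gamma,\sigma)\leq\tau$. It is a length extended metric space. Let $d_Y$ be the product distance on $Y=Z\times I_5$, and define
$$\Phi:U_5\rightarrow Y,\qquad\Phi(x)=(\gamma^x,\varphi(x)).$$

For $\gamma,\sigma\in\Gamma$ and $s,s'\in I_5$, we have
\begin{align}
d(\gamma_s,\sigma_{s'})^2&\leq w(\gamma,\sigma)^2+(s-s')^2&&\text{if }\gamma,\sigma\text{ are adjacent},\label{edge1}\\
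d_Y((\gamma,s),(\sigma,s'))&\leq d(\gamma_s,\sigma_{s'})+2\eta&&\text{if }d(\gamma_s,\sigma_{s'})\leq\tau/2.\label{edge2}
\end{align}
Indeed, (\ref{edge1}) is Claim \ref{parallel} applied from $(s_0,s_0)$ to $(s,s')$. In the situation of (\ref{edge2}), the claim applied in the opposite direction gives $w(\gamma,\sigma)^2+(s-s')^2\leq d(\gamma_s,\sigma_{s'})^2+2\eta^2\leq\tau^2$. So $\gamma$ and $\sigma$ are equal or adjacent, and (\ref{edge2}) follows.

\begin{claim}\label{onto}
For every $(z,s)\in Y$ there is $x\in\varphi^{-1}(s)$ with $d_Y((z,s),\Phi(x))\leq\tau$.
\end{claim}

\begin{proof}
Choose a vertex $\gamma$ within $\tau/2$ of $z$, and put $x=\gamma_s$. By (\ref{edge2}), $d_Y((\gamma,s),\Phi(x))\leq3\eta\leq\tau/2$.
\end{proof}

\begin{claim}\label{lower}
If $x,y$ are joined by a curve of length $L$ in $U_5$, then
$$d_Y(\Phi(x),\Phi(y))\leq(1+16\tau)L+4\eta.$$
\end{claim}

\begin{proof}
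Cut the curve into at most $4L/\tau+1$ arcs of length at most $\tau/4$. If $x',y'$ are the ends of one arc, then $d(\gamma^{x'}_{\varphi(x')},\gamma^{y'}_{\varphi(y')})\leq d(x',y')+2\eta\leq\tau/2$. So $d_Y(\Phi(x'),\Phi(y'))\leq d(x',y')+4\eta$ by (\ref{edge2}). Sum over the arcs and use $\eta=\tau^2$.
\end{proof}

\begin{claim}\label{upper}
If $x,y\in\varphi^{-1}((a+\alpha,b-\alpha))$, then
$$d^{\alpha,\alpha'}(x,y)\leq d_Y(\Phi(x),\Phi(y))+2\eta.$$
\end{claim}

\begin{proof}
We may assume that the right side is finite. Since $\eta<\alpha-\alpha'$, it suffices to join $\gamma^x_{\varphi(x)}$ to $\gamma^y_{\varphi(y)}$ in $\varphi^{-1}((a+\alpha',b-\alpha'))$ by a curve of length at most $d_Y(\Phi(x),\Phi(y))$. If $\gamma^x=\gamma^y$, we follow this ray.

Otherwise, let $\gamma^x=\gamma^0,\ldots,\gamma^k=\gamma^y$ be a shortest edge path in $Z$, with edge lengths $w_1,\ldots,w_k$. Choose $v_0=\varphi(x),v_1,\ldots,v_k=\varphi(y)$ with $v_j-v_{j-1}$ proportional to $w_j$. Join $\gamma^{j-1}_{v_{j-1}}$ to $\gamma^j_{v_j}$ by a minimizing geodesic of $X$. By (\ref{edge1}), its length is at most
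$$\sqrt{w_j^2+(v_j-v_{j-1})^2}\leq\tau+|v_j-v_{j-1}|.$$
Hence, along this geodesic, $\varphi$ stays within $\tau/2$ of the interval between $v_{j-1}$ and $v_j$, and so inside $(a+\alpha',b-\alpha')$. By proportionality, the square roots add up to $d_Y(\Phi(x),\Phi(y))$.
\end{proof}

\begin{claim}\label{size}
$Z$ has at most $C_0=(8R/\ell)^N$ components, each of diameter at most $C_1=C_0\ell$.
\end{claim}

\begin{proof}
Let $\{x_i\}$ be a maximal $\ell/4$-separated subset of $\varphi^{-1}(s_0)$. The balls $B_{x_i}(\ell/8)$ are disjoint and lie in $U_0$, so by (\ref{BG}) there are at most $C_0$ of them. Every point of $\varphi^{-1}(s_0)$ is joined to some $x_i$ by a geodesic of length at most $\ell/4$, which lies in $U_5$ because $5r<\ell/4$. By Claims \ref{onto} and \ref{lower}, for small $\delta$ the balls of radius $\ell/2$ about the vertices $\gamma^{x_i}$ cover $Z$. This bounds the number of components. A shortest path in $Z$ spends length at most $\ell$ in each of these balls, which bounds the diameters.
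\end{proof}

Note that $C_0$ and $C_1$ depend only on $N,\bar c,a,b$.

Now restrict $\Phi$ to $\varphi^{-1}((a+\alpha,b-\alpha))$. By Claim \ref{onto}, its image is $\tau$-dense in $Z\times(a+\alpha,b-\alpha)$. Since $\varphi^{-1}((a+\alpha',b-\alpha'))\subset U_5$, Claims \ref{lower} and \ref{upper} give
$$d^{\alpha,\alpha'}(x,y)-2\eta\leq d_Y(\Phi(x),\Phi(y))\leq(1+16\tau)\,d^{\alpha,\alpha'}(x,y)+4\eta.$$
So the two distances are finite for the same pairs $x,y$. For such pairs, Claim \ref{size} gives $d^{\alpha,\alpha'}(x,y)\leq C_1+\ell+2\eta$, and hence the two distances differ by at most $C\tau$. Finally, $\tau\leq Ct^{1/12}$, and $t=(N+1)r^2/|\log\delta|$ by (\ref{param}). This proves Theorem \ref{main}. \qed

\end{document}
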